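\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\oG}{{\overline G}}
\newcommand{\codim}{\operatorname{codim}}

\title{On the completions defined by the small diagonal of a flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex flag variety with connected automorphism group $G$. The component of the Hilbert scheme of $X^m$ through the small diagonal is an equivariant completion of $G^m/G$. It is smooth for $m=2$, and Brion asked whether smoothness occurs for larger $m$. We show that it is singular as soon as $m\geq 2\dim X+2$. If all triple intersection numbers of Schubert classes of $X$ are at most $1$, we show that the only smooth case with $m\geq 3$ is that of a product of projective lines with $m=3$. For the completion obtained from the Chow variety, we prove the same classification with no assumption on $X$.
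\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a flag variety, that is, a complex projective variety homogeneous under a connected linear algebraic group, and let $G={\rm Aut}^0(X)$. For $m\geq 2$, the translates of the small diagonal of $X^m$ form an orbit $G^m/G$ in the Hilbert scheme of $X^m$. The closure $H_m(X)$ of this orbit is an irreducible component of the Hilbert scheme. Taking the closure in the Chow variety instead, and normalizing, gives another completion $C_m(X)$.

\smallskip

For two factors the situation is well understood. Thaddeus \cite{T} identified $H_2(\mP^n)$ with the variety of complete collineations. Brion \cite{B1} proved that $H_2(X)$ is the wonderful completion of $G$ for every $X$; in particular, it is smooth. In the same paper he asked whether some of the completions $H_m(X)$ with more factors are smooth.

\smallskip

Cartwright and Sturmfels \cite{CS} studied the case of projective spaces in detail. They found that $H_3(\mP^1)$ is smooth and that $H_m(\mP^1)$ is singular for $m\geq 4$, and they analyzed the case of three planes. So the problem is to decide which pairs $(X,m)$ give smooth completions. The methods of \cite{CS} use the fact that all degenerations of the diagonal of $(\mP^n)^m$ are reduced. This fails for other flag varieties: the coefficients of the class of the diagonal are the intersection numbers of $m$ Schubert classes, and these can be large. We know of no earlier answer beyond projective spaces.

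\smallskip

Section 1 collects the facts on $H_2(X)$ that we need. In Section 2 we treat completions with only one closed orbit. There, this orbit is the intersection of $m\cdot{\rm rank}(G)$ boundary divisors, whereas its codimension is almost always larger. It follows that for $m\geq 3$, the variety $C_m(X)$ is smooth only if $m=3$ and $X$ is a product of projective lines; in all other cases it is not even $\mQ$-factorial (Theorem \ref{chow}). The same pairs are the only ones with $H_m(X)$ smooth, provided that the triple intersection numbers of $X$ are at most $1$ (Theorem \ref{mfree}). This covers, e.g., all Grassmannians of lines; for projective spaces it overlaps with \cite{CS}.

\smallskip

Our main result applies to all flag varieties: $H_m(X)$ is singular for $m\geq 2\dim X+2$ (Theorem \ref{main}). Its proof requires no description of the non-reduced degenerations. In Section 3 we construct $\dim X+1$ maximal parabolic subgroups whose orbits in $X$ meet properly except at one point. In Section 4 we combine two such configurations, with one subgroup in common and with distinct exceptional points. If $H_m(X)$ were smooth, this would identify an open subset of it with an open subset of a fiber product, containing a singular point of the latter.

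\smallskip

Thus we solve the problem completely for the Chow variety, and for all but finitely many $m$ for the Hilbert scheme of any given $X$. We do not settle it for $H_m(X)$ in the range $3\leq m\leq 2\dim X+1$ when $X$ has a triple intersection number greater than $1$, apart from the cases that reduce to a factor of $X$.

\medskip

\noindent
{\sl Notation.} Varieties are irreducible and defined over the complex numbers. We assume that $d=\dim X$ is positive. The group $G$ is semisimple of adjoint type; its Lie algebra is $\fg$. We fix a Borel subgroup $B$ with unipotent radical $U$ and maximal torus $T$. We denote by $\Delta$ the set of simple roots, by $r$ their number, and by $N$ the number of positive roots. The radical of a parabolic subgroup $P$ is $R(P)$. For $x\in X$, the isotropy group is $G_x$, with Lie algebra $\fg_x$.

Put $\Omega_m=G^m/G$, a variety of dimension $(m-1)(2N+r)$. We give $H_m=H_m(X)$ its reduced structure. The normalization of $H_m$ maps to $C_m=C_m(X)$ by the Hilbert--Chow morphism, see \cite{Ko} I.6.

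We use Zariski's main theorem mostly in this form: a birational morphism from a variety to a normal variety is an open immersion near any point that is isolated in its fiber.

\section{Degenerations of the diagonal}

Put $\oG=H_2$. Let $\cZ\subset X\times X\times\oG$ be the universal family, with fibers $Z_c$. The open orbit of $G\times G$ in $\oG$ is $G$, and it parametrizes graphs of automorphisms. By \cite{B1}, {\sl the variety $\oG$ is the wonderful completion of $G$, and every $Z_c$ is reduced and Cohen--Macaulay}, of pure dimension $d$.

We recall the structure of $\oG$ from \cite{DP}. It is smooth, and the complement of $G$ is the union of prime divisors $D_\alpha$, $\alpha\in\Delta$. Each $D_\alpha$ has a dense orbit $D_\alpha^0$, and $G\cup D_\alpha^0$ is open in $\oG$. There is a morphism $c\mapsto P_\alpha(c)$ from $D_\alpha$ to the variety of maximal parabolic subgroups associated with $\alpha$. It is equivariant, $G\times G$ acting on the target through its first factor, and it has the following properties.

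\smallskip

\noindent
$\bullet$ The group $R(P_\alpha(c))\times 1$ fixes $c$.

\noindent
$\bullet$ If $c$ lies in all the $D_\alpha$, then the $P_\alpha(c)$ contain a common Borel subgroup.

\noindent
$\bullet$ If $c\in D_\alpha^0$, then the first projection maps the isotropy group of $c$ onto $P_\alpha(c)$.

\noindent
$\bullet$ Let $\lambda$ be the fundamental coweight of $\alpha$. The limit $c$ of the graphs of $\lambda(t)$ as $t\to 0$ lies in $D_\alpha^0$, and $P_\alpha(c)$ consists of those $g$ such that $\lambda(t)g\lambda(t)^{-1}$ has a limit.

\smallskip

We write $P(c)$ for $P_\alpha(c)$ when $c\in D_\alpha^0$.

\begin{lemma}\label{fiber}
Let $c\in D_\alpha^0$ and $x\in X$. The fiber at $x$ of the first projection $Z_c\to X$ has dimension $\codim P(c)x$. If the orbit $P(c)x$ is open, then the corresponding projection $\cZ\to X\times\oG$ is an isomorphism over a neighborhood of $(x,c)$.
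\end{lemma}

\begin{proof}
The fibers at the points of $P(c)x$ are isomorphic, and $\dim Z_c=d$. So their dimension is at most $\codim P(c)x$.

For the opposite inequality, we may assume that $c$ is the limit of the graphs of $\lambda(t)$. The $P(c)$-orbits are then the attracting sets of the components of the fixed locus of $\lambda$. The limit of $\lambda(t)x$ lies in a $T$-stable open subset of $X$ isomorphic to a $T$-module. Write this module as $A^+\oplus A^0\oplus A^-$ according to the signs of the weights of $\lambda$. Then $x=(a,b,0)$ and $\dim A^-=\codim P(c)x$. For $e\in A^-$, the point
$$
\big((a,b,\lambda(t)^{-1}e),\,(\lambda(t)a,b,e)\big)
$$
lies on the graph of $\lambda(t)$, and tends to $(x,(0,b,e))$. Thus the fiber contains a copy of $A^-$.

The last assertion follows from Zariski's main theorem, since $\cZ$ is a variety and $\cZ\to X\times\oG$ is proper and birational.
\end{proof}

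For $k\geq 1$, let
$$
\cZ^k=\cZ\times_X\cdots\times_X\cZ\subset X^{k+1}\times\oG^k
$$
be the fiber product of $k$ copies of $\cZ$ over the first factor $X$. We denote by $x_0$ the coordinate on this common factor.

\begin{lemma}\label{power}
The scheme $\cZ^k$ is a Cohen--Macaulay variety of dimension $d+k\dim G$. It is flat over $\oG^k$ at every point where the fiber has dimension at most $d$.
\end{lemma}

\begin{proof}
The variety $\cZ$ is Cohen--Macaulay, being flat over $\oG$ with Cohen--Macaulay fibers. The map $x_0:\cZ\to X$ is $G$-equivariant, and hence a locally trivial fibration. Its fiber $F$ is therefore a Cohen--Macaulay variety of dimension $\dim G$. Now $\cZ^k\to X$ is locally trivial with fiber $F^k$, which gives the first assertion. The second one follows because $\oG^k$ is smooth.
\end{proof}

\begin{lemma}\label{proj}
Let $M$ be $C_m$ or the normalization of $H_m$. For $i\neq j$, the projection $\Omega_m\to\Omega_2=G$ to the factors $i$ and $j$ extends to an equivariant morphism $p_{ij}:M\to\oG$.
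\end{lemma}

\begin{proof}
Let $\Gamma\subset M\times\oG$ be the closure of the graph. Any $(z,c)\in\Gamma$ is a limit along a curve in $\Omega_m$. As proper push-forward commutes with limits of cycles, the cycle of $Z_c$ is the push-forward to $X\times X$ of the cycle associated with $z$. This determines $c$, since $Z_c$ is reduced and equidimensional. So $\Gamma\to M$ is bijective and birational, and hence an isomorphism.
\end{proof}

\begin{lemma}\label{mono}
(i) If $H_{m+1}(X)$ is smooth, then so is $H_m(X)$.

\noindent
(ii) If $X'$ is another flag variety and $H_m(X\times X')$ is smooth, then so is $H_m(X)$.
\end{lemma}

\begin{proof}
(i) To $Z\in H_m$ and $g\in G$, assign the graph of the map $Z\to X$, $(x_1,\ldots,x_m)\mapsto gx_1$. This defines an injective birational morphism $H_m\times G\to H_{m+1}$. If the target is smooth, it is an open immersion.

(ii) Argue in the same way with the morphism $H_m(X)\times\Omega_m(X')\to H_m(X\times X')$, $(Z,Z')\mapsto Z\times Z'$.
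\end{proof}

\section{Completions with a unique closed orbit}

\begin{proposition}\label{count}
Let $M$ be $C_m$ or the normalization of $H_m$, and assume that $U^m$ has only finitely many fixed points in $M$. If $M$ is $\mQ$-factorial, then $(m-2)N\leq r$.
\end{proposition}

\begin{proof}
The fixed locus of a connected unipotent group in a projective variety is connected \cite{Ho}. So $U^m$ has a unique fixed point in $M$, and $G^m$ has a unique closed orbit $O$. We have $\dim O\leq mN$.

Fix an index $j$, and choose $i\neq j$. Given $c\in\oG$ and elements $g_l\in G$ for $l\neq i,j$, consider the subscheme of $X^m$ defined by
$$
(x_j,x_i)\in Z_c,\qquad x_l=g_lx_i\quad(l\neq i,j).
$$
It is reduced, and it determines $c$ and the $g_l$. We obtain an injective birational morphism $\oG\times G^{m-2}\to M$, which is an open immersion. On this open subset, the $j$-th factor of $G^m$ acts only on $\oG$, through $G\times 1$.

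Let $E_{j,\alpha}$ be the closure in $M$ of $D_\alpha\times G^{m-2}$. This is a $G^m$-stable prime divisor, mapped to $D_\alpha$ by $p_{ji}$. For $z\in E_{j,\alpha}$, the group $R(P_\alpha(p_{ji}(z)))$, placed in the $j$-th factor of $G^m$, fixes $z$. Indeed, this is a closed condition on $z$, and it holds on $D_\alpha\times G^{m-2}$.

Let $E$ be the intersection of the $mr$ divisors $E_{j,\alpha}$. It contains $O$. Conversely, let $z\in E$. For each $j$, the groups $P_\alpha(p_{ji}(z))$, $\alpha\in\Delta$, are the maximal parabolic subgroups containing some Borel subgroup $B_j$. Their radicals generate $B_j$. Hence $B_1\times\cdots\times B_m$ fixes $z$, and $z\in O$. Thus $E=O$.

If $M$ is $\mQ$-factorial, then $E$ is locally the zero set of $mr$ functions. Therefore
$$
mr\geq\codim O\geq (m-1)(2N+r)-mN=(m-2)N+(m-1)r.
$$
\end{proof}

Note that $N\geq r$, with equality exactly when $X$ is a product of projective lines. So for $m\geq 3$, the inequality of Proposition \ref{count} forces $m=3$ and $X=(\mP^1)^n$.

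The $U^m$-stable subvarieties of $X^m$ are its Schubert varieties, and their homology classes are linearly independent. Thus exactly one $U^m$-invariant cycle is homologous to the diagonal. Its coefficients are the intersection numbers of $m$ Schubert classes of $X$. In particular, the assumption of Proposition \ref{count} always holds for $C_m$.

For $H_m$ we use the following theorem of Brion \cite{B2}: {\sl if the class of a subvariety of a flag variety is a sum of distinct Schubert classes, then that subvariety has a flat degeneration to the reduced union of the corresponding Schubert varieties.}

\begin{lemma}\label{unique}
If all intersection numbers of $m$ Schubert classes of $X$ are at most $1$, then $U^m$ has a unique fixed point in $H_m$, and all subschemes parametrized by $H_m$ are reduced.
\end{lemma}

\begin{proof}
Let $Z_0$ be the reduced support of the invariant cycle. By the theorem just quoted, $Z_0$ has the Hilbert polynomial of the diagonal. Any $U^m$-fixed member of $H_m$ contains $Z_0$, and hence equals it. The non-reduced members form a closed $G^m$-stable subset of $H_m$ with no $U^m$-fixed point; so this subset is empty.
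\end{proof}

The next statement is contained in \cite{CS} for $n=1$. We include the short computation.

\begin{lemma}\label{lines}
If $X=(\mP^1)^n$, then $H_3$ is smooth and isomorphic to $C_3$.
\end{lemma}

\begin{proof}
By Lemma \ref{unique}, it is enough to check smoothness at $Z_0$. Let $n=1$. Then $Z_0$ is a union of three concurrent lines, and its ideal sheaf is generated by the sections of ${\mathcal O}(1,1,0)$, ${\mathcal O}(0,1,1)$, ${\mathcal O}(1,0,1)$ given in affine coordinates by $xy$, $yz$, $zx$. A section of the normal sheaf sends $xy$ to an element $f_{xy}$ of $H^0(Z_0,{\mathcal O}(1,1,0))$, a space with basis $1,x,y$; similarly for the other generators. The relations $zf_{xy}=xf_{yz}=yf_{zx}$ on $Z_0$ force the three constant terms to vanish. So the tangent space of the Hilbert scheme at $Z_0$ has dimension at most $6=\dim H_3$.

For arbitrary $n$, the scheme $Z_0$ is a product of $n$ such curves. Its normal sheaf is the direct sum of the pull-backs of theirs, and the tangent space has dimension at most $6n=\dim H_3$.

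Finally, $H_3\to C_3$ is bijective since all members of $H_3$ are reduced. So it is an isomorphism.
\end{proof}

Proposition \ref{count} and Lemma \ref{lines} give

\begin{theorem}\label{chow}
Let $X$ be any flag variety and let $m\geq 3$. If $m=3$ and $X$ is a product of projective lines, then $C_m(X)$ is smooth. In all other cases $C_m(X)$ is not $\mQ$-factorial; in particular, the closure of $\Omega_m$ in the Chow variety is singular.
\end{theorem}

\begin{theorem}\label{mfree}
Assume that all intersection numbers of three Schubert classes of $X$ are at most $1$, and let $m\geq 3$. Then $H_m(X)$ is smooth if and only if $m=3$ and $X$ is a product of projective lines.
\end{theorem}

\begin{proof}
If $X$ is not a product of lines, then $H_3(X)$ is singular by Lemma \ref{unique} and Proposition \ref{count}. The same two statements show that $H_4(\mP^1)$ is singular. Now apply Lemmas \ref{mono} and \ref{lines}.
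\end{proof}

\noindent
{\sl Examples.} The assumption of Theorem \ref{mfree} is preserved by products. It holds for projective spaces, and for the variety of flags in $\mP^2$ by Monk's formula. It also holds for all Grassmannians of lines, since Littlewood--Richardson coefficients for partitions with at most two rows are $0$ or $1$.

\section{Schubert divisors through a point}

In this section $G$ is simple, $d\geq 2$, and $k=d+1$. By a {\sl Schubert divisor} we mean any translate of a Schubert variety of codimension $1$ in $X$. Its stabilizer $P$ is a maximal parabolic subgroup, with a dense orbit in the divisor. If $x$ lies in that orbit, we say that the divisor {\sl passes generally through $x$}. Its conormal line at $x$ is then $(\fg_x+\fp)^\perp\subset\fg^*$, where $\fp$ is the Lie algebra of $P$. The Schubert divisors of a given class that pass generally through $x$ form a single $G_x$-orbit; in particular, an irreducible family.

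\begin{lemma}\label{circuit}
For any $x\in X$, there exist $k$ Schubert divisors passing generally through $x$ such that any $d$ of their conormal lines at $x$ are linearly independent.
\end{lemma}

\begin{proof}
We may assume that $B$ fixes $x$. Identify $\fg^*$ with $\fg$ by the Killing form. Then $\fg_x^\perp$ is the nilradical of $\fg_x$. Let $\Psi$ be the set of its $d$ roots, and put $S=\Psi\cap\Delta$. Then $\Psi$ consists of the positive roots whose support meets $S$.

The classes of Schubert divisors are indexed by $S$. The divisor of class $\alpha$ given by the closure of $s_\alpha B^-s_\alpha x$ passes generally through $x$, with conormal line the root space $\fg_\alpha$; here $B^-$ is the Borel subgroup opposite to $B$. So the conormal lines of the divisors of class $\alpha$ passing generally through $x$ span a $B$-module $\Lambda_\alpha$ that contains $\fg_\alpha$. It follows that
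$$
\fg_\beta\subset\Lambda_\alpha\quad\text{for every positive root $\beta$ whose support contains $\alpha$.}
$$

Fix $\alpha_0\in S$. For $\alpha\in S$ other than $\alpha_0$, let $\gamma_\alpha\in\Psi$ be the sum of the simple roots on the path from $\alpha_0$ to $\alpha$ in the Dynkin diagram. These roots are distinct. Choose a map $a:\Psi\to S$ such that $a(\beta)$ lies in the support of $\beta$, and $a(\gamma_\alpha)=\alpha$. Add one index $*$ to $\Psi$, and put $a(*)=\alpha_0$. We shall take one divisor of class $a(j)$ for each $j\in\Psi\cup\{*\}$.

Remove any index $j_0$. We claim that there is a bijection $b$ from the remaining indices to $\Psi$ such that the support of $b(j)$ contains $a(j)$ for all $j$. If $j_0=*$, take the identity. Otherwise put $\alpha=a(j_0)$. If $\alpha=\alpha_0$ or $j_0=\gamma_\alpha$, send $*$ to $j_0$. In the remaining case, send $*$ to $\gamma_\alpha$ and $\gamma_\alpha$ to $j_0$. In both cases, fix all other indices. This proves the claim.

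Thus one can choose vectors in the spaces $\Lambda_{a(j)}$, $j\neq j_0$, with non-zero exterior product. By multilinearity, one can choose them on conormal lines. So the independence of the lines of indices $j\neq j_0$ is a non-empty open condition on an irreducible family of $k$-tuples of divisors. A general $k$-tuple satisfies it for all $j_0$.
\end{proof}

In the next statement, a set of negative dimension is empty.

\begin{proposition}\label{config}
There exist maximal parabolic subgroups $P_1,\ldots,P_k$ and a point $x\in X$ with the following properties, where $O_j$ denotes an arbitrary $P_j$-orbit in $X$.

\noindent
(i) Each orbit $P_jx$ has codimension $1$.

\noindent
(ii) $\dim\big((O_1\cap\cdots\cap O_k)-\{x\}\big)\leq d-\sum_{j=1}^k\codim O_j$.

\noindent
(iii) $\dim(O_2\cap\cdots\cap O_k)\leq d-\sum_{j=2}^k\codim O_j$.

\noindent
(iv) For $j\geq 2$, the orbit $P_1x$ meets the open $P_j$-orbit.
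\end{proposition}

\begin{proof}
Let $\cP_j$ be the variety of translates of the $j$-th divisor of Lemma \ref{circuit}. We identify it with a conjugacy class of maximal parabolic subgroups, and put $\cP=\cP_1\times\cdots\times\cP_k$. For any choice of a $G$-orbit in each $X\times\cP_j$, let $J\subset X\times\cP$ be the fiber product of these orbits over $X$. There are finitely many such $J$. Each is a smooth variety, and its fibers over $\cP$ are intersections $O_1\cap\cdots\cap O_k$. Its dimension is $\dim\cP+e(J)$, where
$$
e(J)=d-\sum_{j=1}^k\codim O_j.
$$

Among these varieties, let $I$ be the one consisting of all $(x,P_1,\ldots,P_k)$ such that each divisor passes generally through $x$. Then $e(I)=-1$. At a general point of $I$, any $d$ of the divisors meet transversally at $x$. Hence the closure $\cD$ of the image of $I$ in $\cP$ is a prime divisor, and $I$ dominates the product of any $d$ of the $\cP_j$.

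Take a general point $(x,P)=(x,P_1,\ldots,P_k)$ of $I$. Then (i) holds. Any $d$ of the $P_j$ are in general position, and $d\geq 2$; so (iii) and (iv) follow from Kleiman's transversality theorem \cite{Kl}.

To prove (ii), we first describe a non-zero conormal vector $(\varphi_1,\ldots,\varphi_k)$ to $\cD$ at its smooth point $P$. Here $\varphi_j\in\fp_j^\perp\subset\fg^*$. Since $\cD$ is $G$-stable, we have $\sum\varphi_j=0$. Conjugating a single $P_j$ by an element of $G_x$ keeps $(x,P)$ in $I$. So $\varphi_j$ vanishes on $\fg_x$, that is, $\varphi_j$ lies on the $j$-th conormal line. Since any $d$ of these lines are independent, no $\varphi_j$ is zero, and
\begin{equation}\label{span}
\varphi_1,\ldots,\varphi_k\quad\text{span}\quad\fg_x^\perp.
\end{equation}

Now consider any $J$. If $J$ dominates $\cP$, then the preimage of $\cD$ has dimension at most $\dim J-1$, and the fiber at the general point $P$ of $\cD$ has dimension at most $e(J)$. If the closure of the image of $J$ does not contain $\cD$, that fiber is empty. In the remaining case, this closure equals $\cD$. Let then $(x',P)\in J$. Conjugating a single $P_j$ by an element of $G_{x'}$ keeps $(x',P)$ in $J$, and so keeps $P$ in $\cD$. Thus all $\varphi_j$ vanish on $\fg_{x'}$. By (\ref{span}) we get $\fg_{x'}\subset\fg_x$, whence $x'=x$. This proves (ii).
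\end{proof}

\section{Singularities of the Hilbert completion}

\begin{theorem}\label{main}
Let $X$ be any flag variety of positive dimension. Then $H_m(X)$ is singular for all $m\geq 2\dim X+2$.
\end{theorem}

By Lemma \ref{mono} (ii), one may replace $\dim X$ in this bound by the dimension of any non-trivial factor of $X$.

\begin{proof}
By Lemma \ref{mono}, we may assume that $G$ is simple and that $m=2k$, where $k=d+1$. The case $d=1$ is covered by Theorem \ref{mfree}, so let $d\geq 2$.

Suppose that $H_{2k}$ is smooth. Then $M=H_{k+1}$ is smooth by Lemma \ref{mono}. Number the factors of $X^{k+1}$ from $0$ to $k$. Lemma \ref{proj} gives a proper birational morphism
$$
\pi=(p_{01},\ldots,p_{0k}):M\to\oG^k.
$$
We write $p=p_{01}$. Let $\cW\subset X^{k+1}\times M$ be the universal family, with fibers $W_h$. It is a variety, and it agrees with the pull-back $\pi^*\cZ^k$ over the open orbit. Hence $\cW$ is a closed subscheme of $\pi^*\cZ^k$, and it maps onto $\cZ^k$ by Lemma \ref{power}. Moreover, the two schemes coincide wherever $\pi^*\cZ^k$ is flat over $M$.

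Let $P_1,\ldots,P_k$ and $x$ be as in Proposition \ref{config}. Choose $c=(c_1,\ldots,c_k)$, with each $c_j$ in an orbit of codimension $1$ of $\oG$, such that $P(c_j)=P_j$. By Lemma \ref{fiber} and Proposition \ref{config} (ii), the fiber of $\cZ^k$ at $c$ has dimension at most $d$ away from $x_0=x$. So $\cZ^k$ is flat there, and
\begin{equation}\label{away}
\cW=\pi^*\cZ^k\quad\text{near every point over $\pi^{-1}(c)$ with $x_0\neq x$.}
\end{equation}
Let $D$ be the boundary divisor of $\oG$ containing $c_1$, with dense orbit $D^0$, and let $t$ be a local equation of $D$ at $c_1$.

\medskip

\noindent
{\sl Step 1. The differential of $t\circ p$ vanishes at some $h\in\pi^{-1}(c)$.}

By Lemma \ref{fiber} and Proposition \ref{config} (i), the fiber of $\cZ^k$ at $c$ contains a subset of dimension $k=d+1$ lying over $x_0=x$. This fiber is the union of the $W_h$, $h\in\pi^{-1}(c)$, each of dimension $d$. So $\pi^{-1}(c)$ is infinite. It is also connected, and hence contained in the exceptional locus of $\pi$. Since $\oG^k$ is smooth, that locus is a union of divisors (\cite{D} 1.40).

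The strict transform of $D\times\oG^{k-1}$ meets $\pi^{-1}(c)$. Let $h$ be a common point, and let $E$ be an exceptional prime divisor through $h$.

By Proposition \ref{config} (iii) and Lemmas \ref{fiber} and \ref{power}, the scheme $\cZ^{k-1}$ is flat over a neighborhood $A$ of $(c_2,\ldots,c_k)$. So $\cZ^k$ is flat over $G\times A$. This defines a section of $\pi$ over $G\times A$, so that $\pi$ is an isomorphism there. It follows that $p(E)\subset D$.

Thus $t\circ p$ vanishes on two distinct prime divisors through $h$. As $M$ is smooth, its differential at $h$ is zero.

\medskip

\noindent
{\sl Step 2. A singular fiber product.}

Let $g$ be a general element of $P_1$, and choose $g_1\in G$ such that $(g,g_1)$ fixes $c_1$. Put
$$
h'=(g,g_1,1,\ldots,1)\,h,\qquad x'=gx,\qquad
c'=\pi(h')=(c_1,c'_2,\ldots,c'_k).
$$
Then $P(c'_j)=gP_jg^{-1}$. Statement (\ref{away}) holds for $c'$ and $x'$, and the differential of $t\circ p$ vanishes at $h'$.

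Since $\dim P_1x=d-1\geq 1$, we have $x'\neq x$. By Proposition \ref{config} (iv), for all $j\geq 2$,
\begin{equation}\label{open}
\text{the orbits $P(c_j)\,x'$ and $P(c'_j)\,x$ are open.}
\end{equation}

Put $\oG{}^0=G\cup D^0$ and $M^0=p^{-1}(\oG{}^0)$. The set $p^{-1}(D^0)$ has pure codimension $1$ and maps equivariantly onto the orbit $D^0$. So all fibers of $p:M^0\to\oG{}^0$ have the same dimension, and this morphism of smooth varieties is flat. Let
$$
Y=M^0\times_{\oG{}^0}M^0.
$$
Then $Y$ is flat over $\oG{}^0$, and its part over $G$ is $\Omega_{2k}$. So $Y$ is a variety, of codimension $\dim G$ in $M^0\times M^0$. Complete $t$ to a system of local coordinates on $\oG$ at $c_1$. Near $(h,h')$, the scheme $Y$ is defined by equating the two pull-backs of these $\dim G$ coordinates. The equation coming from $t$ has zero differential at $(h,h')$. Hence {\sl $Y$ is singular at $(h,h')$.}

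\medskip

\noindent
{\sl Step 3. A flat family near $(h,h')$.}

Projection to the factors $0$ and $1$ maps $\cW$ to $\cZ$. Let $\cV\subset X^{2k}\times Y$ be the part of $\cW\times_\cZ\cW$ over $Y$. We check that $\cV$ is flat over $Y$ at each point of its fiber at $(h,h')$, according to the coordinate $x_0$ of that point.

Let $x_0=x$. Since $x\neq x'$, the second copy of $\cW$ may be replaced by $\pi^*\cZ^k$ near the point. By (\ref{open}) and Lemma \ref{fiber}, the map $\cZ\to X\times\oG$ is an isomorphism over a neighborhood of each $(x,c'_j)$, $j\geq 2$. So, locally, the projection of $\cV$ to the pull-back to $Y$ of the first copy of $\cW$ is an isomorphism, and $\cV$ is flat. The case $x_0=x'$ is symmetric.

Let $x_0\neq x,x'$. By (\ref{away}) for both copies, $\cV$ is locally the pull-back of $\cZ^{2k-1}$. By Lemma \ref{power}, it suffices to show that the fiber of $\cZ^{2k-1}$ at $(c_1,c_2,\ldots,c_k,c'_2,\ldots,c'_k)$ has dimension at most $d$ over $X-\{x,x'\}$. This open set is the union of finitely many sets $K\cap gK'$, where
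$$
K=(O_1\cap O_2\cap\cdots\cap O_k)-\{x\},\qquad
K'=(O_1\cap O'_2\cap\cdots\cap O'_k)-\{x\},
$$
and $O_j$, $O'_j$ are $P_j$-orbits. Apply Kleiman's theorem to the transitive action of $P_1$ on $O_1$, and use Proposition \ref{config} (ii). Since $g$ is general, we get
$$
\dim(K\cap gK')\leq d-\sum_{j=1}^k\codim O_j-\sum_{j=2}^k\codim O'_j.
$$
By Lemma \ref{fiber}, the fibers over $K\cap gK'$ have dimension equal to the total of the two sums. This gives the required bound.

\medskip

\noindent
{\sl Step 4. Conclusion.}

By Step 3, the family $\cV$ defines a morphism $f$ from a neighborhood of $(h,h')$ in $Y$ to $H_{2k}$. It is the identity on an open subset of $\Omega_{2k}$, and so is birational.

We claim that $(h,h')$ is the only point of its fiber. Let $f(u,u')=f(h,h')$. The morphisms $p_{0j}$ of Lemma \ref{proj} are defined on the smooth variety $H_{2k}$. Their compositions with $f$ are the components of the two maps $\pi$, as this holds on a dense open set. So $\pi(u)=c$ and $\pi(u')=c'$. By (\ref{away}), the schemes $W_u$ and $W_h$ agree where $x_0\neq x$. Near $x_0=x$, the argument of Step 3 applies to $(u,u')$ as well; it shows that both schemes are the isomorphic image of the same fiber of $\cV$ under projection to the first $k+1$ factors. Thus $u=h$, and likewise $u'=h'$.

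By Zariski's main theorem, $f$ is an open immersion near $(h,h')$. So $Y$ is smooth at that point, contrary to Step 2.
\end{proof}

\end{document}
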